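# Positive Density of Complex-Field Zeros in the Frozen Phase of the SK Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The zeros of the partition function in a complex uniform field are studied for the Sherrington–Kirkpatrick (SK) model, and for every mixture of even $p$-spin interactions that contains a two-spin term. Let $x\neq0$ be a real field at which replica symmetry is broken. It is proved that, for every small $r$, the number of zeros within distance $r$ of $x$ lies between $c\,r^2N$ and $2r^2N$ with probability tending to one. The cloud of zeros that Moukarzel and Parga found around the real axis of the Random Energy Model is therefore present in SK, with positive density per unit area, at every non-zero field below the de Almeida–Thouless line. No assumption is made on the form of the symmetry breaking.

PACS: 75.10.Nr (Spin Glasses), 05.20.-y (Stat. Mech.)

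## 1. Introduction

In the theory of Yang and Lee [1], a phase transition occurs where zeros of the partition function reach the real axis. In a ferromagnet the field zeros lie on a line. Parisi [2] suggested that the many states of a spin glass should instead make them dense near the real axis.

Moukarzel and Parga [3] found this behavior in the Random Energy Model (REM) [4], using Derrida's method [5] of keeping the dominant term of the partition function. In their frozen phase the zeros have a positive density per unit area, which persists down to the real axis. The calculation is heuristic, and it depends on the independence of the energy levels.

Later work on field zeros includes a replica treatment [6] and a cavity calculation on the Bethe lattice [7], where the two-dimensional density is seen to touch the real axis in the spin-glass phase. Obuchi and Takahashi [8] argued that such zeros reflect chaos. Rigorous work on mean-field models has mainly concerned complex temperature. It gives the zeros of REM and GREM [9], zero-free regions for mixed $p$-spin models [10,11], and the zeros of the spherical SK model [12]. We know of no earlier proof of a positive planar density at a non-zero real field for SK or for an Ising mixed $p$-spin model.

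Such a proof is given here, for the entire region of broken replica symmetry at non-zero field. We isolate a family of configurations whose weight drops quickly when the real field is changed. We then show that this family can be extracted from the complex partition function at a small cost. The two facts are incompatible with a nearly harmonic $\log|Z|$. Field chaos, which underlies the first fact, has a long history [13]. It serves here only as a tool, and we prove the form that we need.

Section 2 defines the model and states the result. Section 3 deals with real fields and section 4 with complex ones. In section 5 they are combined to count the zeros, and section 6 gives our conclusions. Two calculations are left to the appendix.

## 2. THE MIXED $p$-SPIN MODEL

For $\sigma\in\{-1,1\}^N$ let

$$H(\sigma)=\sum_{p\ \rm even}\beta_pN^{-(p-1)/2}\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},\tag{1}$$

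where the $J$ are independent standard Gaussians, $\sum_{p\ge2}2^p\beta_p^2<\infty$ and $\beta_2>0$. The covariance of $H$ is $N\xi(R)$, with $R=\sigma\cdot\sigma'/N$ and $\xi(q)=\sum\beta_p^2q^p$. The SK model is $\xi(q)=\beta^2q^2/2$. With $M=\sum_i\sigma_i$ and $\hat m=M/N$, the partition function is

$$Z(h)=\sum_\sigma e^{H(\sigma)+hM},\qquad h\in\mathbb C .\tag{2}$$

We write $Z(h;A)$ for the sum restricted to a set $A$. The abbreviation w.h.p. means with probability tending to one as $N\to\infty$, all other parameters being fixed.

For a probability measure $\mu$ on $[0,1]$, put $\alpha(q)=\mu([0,q])$ and let $\Phi(q,y)$ solve

$$\partial_q\Phi=-\tfrac12\xi''(q)\,\big(\Phi''+\alpha(q)\Phi'^2\big),\qquad \Phi(1,y)=\log(2\cosh y).\tag{3}$$

Primes on $\Phi$ denote derivatives in $y$. We use the following published results, for real $h$.

a) *Parisi formula* [14]. $N^{-1}\log Z(h)$ converges in probability to

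$$F(h)=\min_\mu\Big[\Phi(0,h)-\tfrac12\int_0^1q\,\xi''(q)\alpha(q)\,dq\Big].\tag{4}$$

The minimizer $\mu_h$ is unique [15]. We denote the corresponding solution of (3) by $\Phi_h$.

b) *Regularity* [15]. $\Phi$ is even in $y$, with $|\Phi'|\le1$ and $0<\Phi''\le1$. Each $y$-derivative is bounded uniformly in $\mu$. The function and these derivatives are jointly continuous in $(\mu,q,y)$, with the weak topology on $\mu$. By uniqueness, $\mu_h$ is then continuous in $h$.

c) *Self-consistency* [16, Proposition 1]. Let $dX=\xi''\alpha\,\Phi_h'(q,X)\,dq+\sqrt{\xi''}\,dW$ with $X_0=h$, and let $\Gamma(q)=\mathbb E\,\Phi_h'(q,X_q)^2$. Then $\Gamma(q)=q$ on the support of $\mu_h$.

d) *Overlaps* [17,18]. With $\langle\cdot\rangle$ the Gibbs average over independent replicas,

$$\mathbb E\langle R_{12}^2\rangle\to\int q^2d\mu_h,\qquad 
2\,\mathbb E\langle R_{12}^2R_{13}^2\rangle-\mathbb E\langle R_{12}^4\rangle-\big(\mathbb E\langle R_{12}^2\rangle\big)^2\to0 .\tag{5}$$

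Some consequences will be needed. The convex function $F$ is touched from above at $h$ by the functional (4) evaluated at $\mu_h$. Hence $F'(h)=\Phi_h'(0,h)$, which is positive for $h>0$, and

$$F(h+\lambda)\le F(h)+\lambda F'(h)+\lambda^2/2 .\tag{6}$$

In particular $F'$ is 1-Lipschitz. Taking $\lambda=\pm\omega$ in a Chernoff bound gives, w.h.p. and locally uniformly in $h$,

$$Z\big(h;\,|\hat m-F'(h)|>\omega\big)\le e^{N(F(h)-\omega^2/2+o(1))}.\tag{7}$$

By Itô's formula, $\Phi_h'(q,X_q)$ is a martingale and $d\,\mathbb E\Phi_h''(q,X_q)=-\alpha\,d\Gamma$. Since $\Phi''=1-\Phi'^2$ at $q=1$, property c) gives

$$\min\operatorname{supp}\mu_h\ge F'(h)^2,\qquad \Phi_h''(0,h)=1-\int q\,d\mu_h .\tag{8}$$

Finally, it is shown in the appendix that for each $x>0$ there is $c_1>0$ such that, for $h\ne x$ near $x$,

$$\frac{F'(h)-F'(x)}{h-x}\le(1-c_1)\frac{F'(x)}{x}.\tag{9}$$

Let $n(x,r)$ be the number of zeros of $Z$ in the disc $|h-x|\le r$, counted with multiplicity.

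**Theorem.** *Let $x\neq0$ be real and suppose that $\mu_x$ is not a point mass. There are $c_0,r_0>0$, depending only on $\xi$ and $x$, such that for every $0<r\le r_0$, w.h.p.,*

$$c_0\,r^2N\le n(x,r)\le2\,r^2N .\tag{10}$$

For SK the hypothesis holds exactly below the de Almeida–Thouless line [19], that is, when

$$\beta^2\,\mathbb E\cosh^{-4}(x+\beta\sqrt q\,g)>1,\qquad q=\mathbb E\tanh^2(x+\beta\sqrt q\,g),$$

with $g$ a standard Gaussian.

As $Z$ is even, we take $x>0$ from now on, and we put $m_0=F'(x)$.

## 3. THE MODEL IN A REAL FIELD

The purpose of this section is the following statement.

**Proposition 1.** *There are $\Delta\in(0,1)$, $c\in(0,1/4]$ and $\delta_0>0$ with this property. For every $\eta>0$ one can define, on an enlarged probability space, random $\theta\in[-1,1]^N$ and $\ell\in[-1,1]$ such that $L(\sigma)=N^{-1}\sum_i\theta_i\sigma_i$ satisfies, w.h.p.,*

$$Z(x;\,L>\ell+\Delta)\ge e^{N(F(x)-\eta)},\tag{11}$$

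*and, for each $\delta_1>0$, w.h.p.,*

$$Z(x+\delta;\,L>\ell)\le Z(x+\delta)\,e^{-c\delta^2N}\quad\text{for all real }\delta\text{ with }\delta_1\le|\delta|\le\delta_0 .\tag{12}$$

### A random field contained in the couplings

Divide the sites into $S=\{1,\dots,\lfloor N/2\rfloor\}$ and its complement $B$. Let $m_B(\sigma)$ be the magnetization per site of $B$.

The variables $|B|^{-1/2}\sum_{j\in B}J_{ij}$, $i\in S$, are independent standard Gaussians. They enter $H$ multiplied by $\beta_2(|B|/N)^{1/2}m_B\sigma_i$, and they are independent of the rest of $H$. Separating a part of their variance, we may write

$$H(\sigma)=\tilde H(\sigma)+b\,m_B(\sigma)\sum_{i\in S}g_i\sigma_i,\qquad b=\tfrac12\beta_2F'(x/2).\tag{13}$$

The $g_i$ are independent standard Gaussians. The process $\tilde H$ is independent of them and has covariance

$$N\xi(R)-b^2m_B(\sigma)m_B(\sigma')\sum_{i\in S}\sigma_i\sigma_i'.\tag{14}$$

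Its law is thus unchanged when any set of spins in $S$ is reversed.

Define $q(m)$ by $\xi'(q(m))=b^2m^2$. By (8) and the choice of $b$, for $h\ge x/2$ the measure $\mu_h$ has no mass below $q(1)$. On $[0,q(1)]$ equation (3) is therefore the heat equation.

We need an upper bound on each *slice* $m_B=m$. Let $w_i$, $i\in S$, be independent copies of an integrable variable $w$, independent of $\tilde H$. Let $\varphi(m,w)$ be continuous in $m$, with $|\varphi|\le C(1+|w|)$. The appendix shows that for $h\ge x/2$, w.h.p. and for all slices at once,

$$\begin{aligned}\frac1N\log\sum_{m_B=m}&\exp\Big(\tilde H+h\sum_B\sigma_j+\sum_S\varphi(m,w_i)\sigma_i\Big)\\
&\le F(h)-\tfrac14\big(m-F'(h)\big)^2+\tfrac12\big[\mathbb E\,\Phi_h(q(m),\varphi(m,w))-\Phi_h(0,h)\big]+o(1).\end{aligned}\tag{15}$$

The model itself corresponds to $\varphi=h+bmg$. In that case the square bracket vanishes by the heat equation, so

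$$Z(h;\,m_B=m)\le\exp N\Big[F(h)-\tfrac14\big(m-F'(h)\big)^2+o(1)\Big].\tag{16}$$

In particular $m_B$ concentrates at $m_0$ under the Gibbs measure at field $x$.

### A ball of small radius

In this part Gibbs averages are taken at field $x$. Let $A$ be a bounded smooth function with bounded derivative, and put $f(g)=gA(g)-A'(g)$. Apply (15) with $\varphi=x+bmg+\lambda f(g)$ and maximize over $m$. The added term raises the free energy by at most

$$\tfrac12\lambda\,\mathbb E\, f(g)\Phi_x'(q(m_0),x+bm_0g)+o(\lambda).$$

By Jensen's inequality it raises it by at least $\lambda N^{-1}\sum_Sf(g_i)\langle\sigma_i\rangle$. Letting $\lambda\to0$ from both sides, we get

$$\frac1N\sum_{i\in S}f(g_i)\langle\sigma_i\rangle\to\tfrac12\,\mathbb E\,f(g)\,\Phi_x'(q(m_0),x+bm_0g)\tag{17}$$

in probability. The left side is bounded in $L^2$, so its mean converges too.

Now integrate by parts on both sides. We have

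$$\mathbb E f(g_i)\langle\sigma_i\rangle=b\,\mathbb E A(g_i)\big(\langle m_B\rangle-\langle\sigma_i\rangle\langle m_B\sigma_i\rangle\big),$$

and $m_B$ may be replaced by $m_0$. After division by $bm_0$,

$$\frac1N\sum_{i\in S}\mathbb E\,A(g_i)\big(1-\langle\sigma_i\rangle^2\big)\to\tfrac12\,\mathbb E\,A(g)\,\Phi_x''(q(m_0),x+bm_0g).\tag{18}$$

For $A=1$, the symmetry among sites and (8) give

$$\mathbb E\langle R_{12}\rangle\to\int q\,d\mu_x .\tag{19}$$

Let $C_{ij}=\langle\sigma_i\sigma_j\rangle-\langle\sigma_i\rangle\langle\sigma_j\rangle$. We claim that $\liminf\mathbb E\,C_{12}^2>0$. This is the only place where symmetry breaking is used.

Suppose instead that $\mathbb E\,C_{12}^2\to0$ along a subsequence. The Gibbs variance of $R_{12}$ is at most $2N^{-2}\sum_{ij}|C_{ij}|$, so it tends to zero in mean. Every overlap in (5) can then be replaced by $\langle R_{12}\rangle$, and the second relation there says that the variance of $\langle R_{12}\rangle^2$ tends to zero. Since $\langle R_{12}\rangle\ge0$, the overlap concentrates on a constant. By (5) and (19) we obtain $\int q^2d\mu_x=(\int q\,d\mu_x)^2$, which is false. This proves the claim.

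We now choose

$$A(g)=\cosh^{-2}\!\Big(\frac{x(x+bm_0g)}{b^2m_0^2}\Big),\qquad a_i=A(g_i),$$

and call $s\le1/2$ the limit in (18). For $v\in[-1,1]^S$ define

$$D_v(\sigma)=\frac1N\sum_{i\in S}a_i(\sigma_i-v_i)^2,\qquad \mathcal B(v,\rho)=\{\sigma:D_v(\sigma)<\rho\}.\tag{20}$$

The variable $a_2$ is strictly positive and its law does not depend on $N$. As $|C_{12}|\le1$, the claim implies $\liminf\mathbb E\,a_2C_{12}^2>12\gamma$ for some $\gamma>0$.

Let $v^\pm$ be the Gibbs mean of $(\sigma_i)_{i\in S}$ conditioned on $\sigma_1=\pm1$. This conditioning lowers the average variance of $\sigma_i$ by $C_{1i}^2/C_{11}\ge C_{1i}^2$, as in the pinning argument of [20]. For large $N$, therefore,

$$\mathbb E\big\langle D_{v^{\sigma_1}}(\sigma)\big\rangle\le s-6\gamma .$$

By Markov's inequality the event $D_{v^{\sigma_1}}<s-3\gamma$ has mean Gibbs weight at least $6\gamma$. So with probability at least $3\gamma$, one of the two balls $\mathcal B(v^\pm,s-3\gamma)$ has Gibbs weight at least $\gamma$.

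To improve this probability, fix $\eta'>0$ and consider

$$\max_v\ \log\sum_\sigma e^{H+xM-\eta'ND_v}.$$

This is an $O(\sqrt N)$-Lipschitz function of the underlying standard Gaussians, so it concentrates. Hence it is w.h.p. at least $N[F(x)-\eta'(s-3\gamma)-o(1)]$. The configurations outside $\mathcal B(v,s-2\gamma)$ contribute at most $Z(x)e^{-\eta'N(s-2\gamma)}$ to the sum, which is negligible. Thus, for every $\eta'>0$, w.h.p.,

$$\max_vZ\big(x;\mathcal B(v,s-2\gamma)\big)\ge e^{N(F(x)-\eta')}.\tag{21}$$

### The ball in a shifted field

We next make a gauge transformation, in the spirit of [21]. Take independent symmetric signs $\varepsilon_i$, $i\in S$, and replace $\sigma_i$ by $\varepsilon_i\sigma_i$ and $g_i$ by $\varepsilon_ig_i$. By (14), the exponent in $Z(h)$ becomes

$$\tilde H(\sigma)+h\sum_B\sigma_j+\sum_S\big(h\varepsilon_i+b\,m_Bg_i\big)\sigma_i,\tag{22}$$

with $\tilde H$, $g$ and $\varepsilon$ independent, and with $\tilde H$ and $g$ distributed as before. Statement (21) is unaffected.

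Put $w_i=x\varepsilon_i+bm_0g_i$, and let $\mathcal F$ be the information contained in $\tilde H$ and the $w_i$. Given $\mathcal F$, the signs are independent with means

$$\tau_i=\tanh\big(xw_i/b^2m_0^2\big).$$

The centered variables $\nu_i=\varepsilon_i-\tau_i$ have conditional variances $1-\tau_i^2$. These are exactly the weights $a_i$ chosen above.

On the slice $m_B=m$, the exponent (22) equals $K_{h,m}(\sigma)+d\sum_S\nu_i\sigma_i$, where

$$\begin{gathered}d=h-\frac{xm}{m_0},\qquad \varphi_i=\frac m{m_0}w_i+d\,\tau_i,\\ K_{h,m}=\tilde H+h\sum_B\sigma_j+\sum_S\varphi_i\sigma_i .\end{gathered}\tag{23}$$

The function $K_{h,m}$ is $\mathcal F$-measurable, and $d=0$ at $(h,m)=(x,m_0)$. A change of the uniform field therefore acts in part as a fresh random field.

We first choose an $\mathcal F$-measurable center. Fix $\omega>0$, and let $v$ be the first rational point, in some fixed enumeration, that maximizes the sum of $e^{K_{x,m_B}}$ over

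$$\mathcal B(v,s-2\gamma)\cap\{|m_B-m_0|\le\omega\}.$$

By (16), the bound (21) with $\eta'=\omega^2/8$ survives this restriction on $m_B$, up to a factor 2. On the restricted set, $K_{x,m_B}$ differs from (22) at $h=x$ by at most $x\omega N/m_0$. Taking $\omega$ small enough in terms of $\eta$, we obtain w.h.p.

$$Z\big(x;\mathcal B(v,s-2\gamma)\big)\ge e^{N(F(x)-\eta)}.\tag{24}$$

Now let $h=x+\delta$, and consider slices with $|\delta|,|m-m_0|\le\omega_0$. The small constant $\omega_0$ will not depend on $v$ or $\eta$. Write

$$\sum_S\nu_i\sigma_i=\sum_S\nu_iv_i+\sum_S\nu_i(\sigma_i-v_i).$$

The first term is $o(N)$ w.h.p. For $\sigma\in\mathcal B(v,s-\gamma)$ the second satisfies

$$\mathbb E\Big[e^{d\sum\nu_i(\sigma_i-v_i)}\Big|\mathcal F\Big]\le\exp N\Big[\tfrac12d^2(s-\gamma)+C|d|^3\Big].\tag{25}$$

It remains to bound the sum of $e^{K_{h,m}}$ over the slice, for which we use (15). We have $\varphi_i+d\nu_i=h\varepsilon_i+bmg_i$, and $\Phi_h$ is even. A Taylor expansion in $d\nu_i$ therefore gives

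$$\begin{aligned}\Phi_h(0,h)&=\mathbb E\,\Phi_h(q(m),\varphi_i+d\nu_i)\\&=\mathbb E\,\Phi_h(q(m),\varphi_i)+d^2s(h,m)+O(|d|^3),\end{aligned}\tag{26}$$

where $s(h,m)=\frac12\mathbb E\,a_i\Phi_h''(q(m),\varphi_i)$. By b) and the definition of $s$, we have $s(h,m)\to s$ as $(h,m)\to(x,m_0)$.

Thus removing the noise $\nu$ lowers the bound (15) by about $d^2s/2$, while inside the ball the noise returns at most about $d^2(s-\gamma)/2$. Combine (15), (25) and (26) with Markov's inequality and a union bound over the at most $N+1$ slices. For $\omega_0$ small, w.h.p. and for all these slices,

$$\frac1N\log Z\big(h;\mathcal B(v,s-\gamma),\,m_B=m\big)\le F(h)-\tfrac14\big(m-F'(h)\big)^2-\tfrac14\gamma d^2+o(1).\tag{27}$$

The two losses cannot both be small. Indeed, by (9),

$$\Big|d+\frac x{m_0}\big(m-F'(h)\big)\Big|=\Big|\delta-\frac{x}{m_0}\big(F'(h)-m_0\big)\Big|\ge c_1|\delta| .$$

Their sum is therefore at least a constant times $\delta^2$. If $|\delta|\le\delta_0=\omega_0/2$, the slices with $|m-m_0|>\omega_0$ lose at least $\delta^2/4$, by (16).

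Summing over slices, and decreasing the constant to absorb the $o(1)$, we find $c\in(0,1/4]$ such that for each fixed $0<|\delta|\le\delta_0$, w.h.p.,

$$Z\big(x+\delta;\mathcal B(v,s-\gamma)\big)\le Z(x+\delta)e^{-2c\delta^2N}.\tag{28}$$

The logarithms of both partition functions are $N$-Lipschitz in $\delta$. A finite net then makes (28) uniform on $\delta_1\le|\delta|\le\delta_0$, with $c$ in place of $2c$.

Finally, return to the original spins. Put $\theta_i=a_i\varepsilon_iv_i$ on $S$ and $\theta_i=0$ on $B$. Then $D_v=A_0-2L$, where $A_0=N^{-1}\sum_Sa_i(1+v_i^2)\in[0,1]$. With $\ell=(A_0-s+\gamma)/2$ and $\Delta=\gamma/2$, the bounds (24) and (28) become (11) and (12). This proves Proposition 1.

## 4. THE MODEL IN A COMPLEX FIELD

At complex $h$, a partial sum may be exponentially larger than $Z(h)$, because of cancellations. We now limit this effect.

On linear combinations $f$ of the functions $e^{hM}$, $|M|\le N$, define for each $h\in\mathbb C$ the norm

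$$\|f\|_h=\sup_{k\ge0}\,(100N)^{-k}\,|f^{(k)}(h)| .\tag{29}$$

The operator $N^{-1}\partial_h$ multiplies each term by $\hat m$, and its norm is at most 100. For a set of sites $Q$, let

$$Z_Q(h)=\sum_\sigma\hat m^{|Q|}\prod_{i\in Q}\sigma_i\;e^{H+hM}.$$

**Proposition 2.** *There is $K\ge1$, depending only on $\beta_2$, such that for every $h\in\mathbb C$ and every set of sites $P$,*

$$\mathbb E\Big(\max_{Q\subset P}\frac{\|Z_Q\|_h}{\|Z\|_h}\Big)^{1/2}\le K^{|P|}.\tag{30}$$

To prove this we use the full row sums $y_i=N^{-1/2}\sum_jJ_{ij}$. They are independent standard Gaussians, and $H$ is $\beta_2\hat m\sum_iy_i\sigma_i$ plus a part independent of them. We hold that part fixed. Then

$$\partial_{y_i}Z_Q=\begin{cases}\beta_2Z_{Q\cup\{i\}},& i\notin Q,\\ \beta_2N^{-2}\partial_h^2Z_{Q\setminus\{i\}},& i\in Q.\end{cases}\tag{31}$$

Take $P=\{1,\dots,k\}$, and let $\mathcal N_j=\max_{Q\subset\{1,\dots,j\}}\|Z_Q\|_h$, so that $\mathcal N_0=\|Z\|_h>0$. By (31), $\log\mathcal N_j$ is $\Lambda$-Lipschitz in each of $y_1,\dots,y_j$, with $\Lambda=10^4\beta_2$.

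Let $\mathcal N_j^0$ be the value of $\mathcal N_j$ at $y_1=\dots=y_j=0$. Then

$$\frac{\mathcal N_k}{\mathcal N_0}\le\prod_{j=1}^k e^{\Lambda|y_j|}\frac{\mathcal N_j^0}{\mathcal N_{j-1}^0}.\tag{32}$$

The $j$-th factor does not depend on $y_1,\dots,y_{j-1}$, so we can integrate successively over $y_1,y_2,\dots$. It is enough to show that the square root of this factor has mean at most $K$ in $y_j$, whatever the later variables are.

Set $y_1=\dots=y_{j-1}=0$ and write $y=y_j$. Consider the vectors

$$f_0(y)=(Z_Q)_Q,\qquad f_1(y)=(Z_{Q\cup\{j\}})_Q,\qquad Q\subset\{1,\dots,j-1\},$$

with the maximum of the norms (29). Let $\mathcal N(y)=\max(\|f_0\|,\|f_1\|)$. By (31),

$$f_0'=\beta_2f_1,\qquad \|f_0''\|\le\beta_2\Lambda\,\mathcal N .$$

Since $\mathcal N(0)\le e^{\Lambda|y|}\mathcal N(y)$, the $j$-th factor in (32) is at most $e^{2\Lambda|y|}\mathcal N(y)/\|f_0(y)\|$.

On an interval of length $1/(2\Lambda)$, $\mathcal N$ varies by less than a factor 2. Suppose that $\|f_0\|<\lambda\mathcal N$ at two points $y,y'$ of such an interval, with $\lambda<1$. Then $\|f_1(y)\|=\mathcal N(y)$, and Taylor's formula gives

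$$3\lambda\,\mathcal N(y)\ge\|f_0(y')-f_0(y)\|\ge\tfrac12\beta_2|y'-y|\,\mathcal N(y).$$

The set of such points therefore has length at most $6\lambda/\beta_2$. It follows that the integral of $(\mathcal N/\|f_0\|)^{1/2}$ over the interval is at most $1/(2\Lambda)+6/\beta_2$. Summing over intervals against the Gaussian density multiplied by $e^{\Lambda|y|}$ gives a finite constant $K$. This proves Proposition 2.

## 5. DENSITY OF COMPLEX FIELD ZEROS

Let $u(z)=N^{-1}\log|Z(x+z)|$. Let $\psi$ be the harmonic function in $|z|<r$ with boundary values $u$. As $u$ is subharmonic, $u\le\psi$. Jensen's formula reads

$$I(r):=\psi(0)-u(0)=\frac1N\int_0^r n(x,\rho)\,\frac{d\rho}{\rho}.\tag{33}$$

Since $|Z(h)|\le Z(\operatorname{Re}h)$, averaging (6) over the circle gives, w.h.p.,

$$I(r)\le r^2/4+o(1).\tag{34}$$

We have $n(x,r)/2N\le I(\sqrt e\,r)$, so the upper bound in (10) follows. The rest of the section proves a lower bound of order $r^2$ on $I(r)$.

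### Comparison of the norm with $\psi$

We first show that, for every sample,

$$\|Z\|_{x+z}\le e^{N\psi(z)}\qquad(|z|\le r/2).\tag{35}$$

For all $\zeta$ we have $u(\zeta)\le u(0)+|\zeta|$. Thus $u(0)+r-\psi$ is a non-negative harmonic function in the disc, and its value at the origin is at most $r$. Harnack's inequalities give

$$\psi(z)\ge u(0)-2r\quad(|z|\le r/2),\qquad |\nabla\psi(\zeta)|\le32\quad(|\zeta|\le3r/4).$$

It follows that $u(\zeta)\le\psi(z)+32|\zeta-z|$ for every $\zeta\in\mathbb C$. For $|\zeta|\le3r/4$ this comes from $u\le\psi$ and the gradient bound. For larger $|\zeta|$ it comes from $u(\zeta)\le u(0)+|\zeta|$ and $|\zeta-z|\ge r/4$.

Cauchy's estimate on a circle of radius $k/(32N)$ now yields

$$|Z^{(k)}(x+z)|\le(32eN)^ke^{N\psi(z)} .$$

As $32e<100$, this proves (35).

### A tilted partition function

For $0<\vartheta<1/2$, remove from the disc $|z|<r/2$ the two real segments $\vartheta r\le|z|\le r/2$. Let $\varpi$ be the harmonic measure of this slit disc seen from the origin, and let $\varpi_0$ be the mass it gives to the circle.

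By scaling, $\varpi_0$ does not depend on $r$. It tends to zero with $\vartheta$, because a Brownian path started at the origin almost surely meets the real axis at a non-zero point before leaving the disc.

With the constants of Propositions 1 and 2, set $\kappa=m_0\Delta/6$ and fix $\vartheta$ so that

$$(4K+3)\,\varpi_0\le\kappa^2.\tag{36}$$

For $r\le r_0=\min(\delta_0,\kappa)$ put

$$t=c\,\vartheta^2r^2,\qquad\eta=\kappa^2t/4 .$$

Take $\theta$ and $\ell$ from Proposition 1 with this $\eta$. Let $P$ contain each site with probability $t$, independently of everything else. Define the entire function

$$Y(z)=\sum_\sigma e^{H+(x+z)M}\prod_{i\in P}\big(1+\kappa\,\hat m\,\theta_i\sigma_i\big),\tag{37}$$

which is positive on the real axis. The function $U=N^{-1}\log|Y|-\psi$ is subharmonic in $|z|<r$, so [22]

$$U(0)\le\int U\,d\varpi .\tag{38}$$

We estimate $U$ in three places.

a) *On the circle.* Expanding the product in (37) gives

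$$|Y(z)|\le2^{|P|}\max_{Q\subset P}\|Z_Q\|_{x+z}.$$

This bound does not involve $\theta$, and $P$ is independent of $H$. By (30) and (35),

$$\mathbb E\,e^{NU(z)/2}\le\mathbb E\,(2K)^{|P|}\le e^{2KtN}.$$

Average this over the circle with respect to $\varpi$, and use the inequalities of Jensen and Markov. With probability at least $1-e^{-tN}$, the mean of $U$ over the circle is at most $(4K+2)t$.

b) *On the slits.* Here $z=\delta$ is real. Averaging over $P$ alone,

$$\mathbb E_PY(\delta)\le\sum_\sigma e^{H+(x+\delta)M}\,e^{t\kappa N\hat mL}.$$

If $L\le\ell$ and $|\hat m-m_0|\le\kappa$, then $\hat mL\le m_0\ell+\kappa$. For all other configurations we use $\hat mL\le1$. By (12) and (7), w.h.p. and uniformly on the slits, their total weight is at most

$$2Z(x+\delta)e^{-c\delta^2N}\le2Z(x+\delta)e^{-tN}.$$

In applying (7) we used $|\delta|\le\kappa/2$ and $c\le1/4$. Since $\kappa\le1/2$ and $m_0\ell+\kappa\ge-1$, we get

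$$\mathbb E_PY(\delta)\le3\,Z(x+\delta)\,e^{t\kappa N(m_0\ell+\kappa)} .$$

Now use $Z(x+\delta)\le e^{N\psi(\delta)}$, and apply Jensen and Markov as in a). W.h.p., the mean of $U$ over the slits is at most $t\kappa(m_0\ell+\kappa)+o(1)$.

c) *At the origin.* Let $\mathcal A=\{L>\ell+\Delta,\ |\hat m-m_0|\le\kappa\}$. By (11) and (7), w.h.p. $Z(x;\mathcal A)\ge Z(x)e^{-2\eta N}$.

Restrict the sum (37) to $\mathcal A$, and let $\langle\cdot\rangle_{\mathcal A}$ be the Gibbs average conditioned on this set. Jensen's inequality and the bound $\log(1+y)\ge y-y^2$ for $|y|\le1/2$ give

$$\log Y(0)\ge\log Z(x;\mathcal A)+\sum_{i\in P}\big(\kappa\langle\hat m\theta_i\sigma_i\rangle_{\mathcal A}-\kappa^2\big).$$

The summands are bounded and independent of $P$. The last sum is therefore w.h.p. equal to $tN(\kappa\langle\hat mL\rangle_{\mathcal A}-\kappa^2)+o(N)$. On $\mathcal A$ we have

$$\hat mL\ge m_0(\ell+\Delta)-\kappa=m_0\ell+5\kappa .$$

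Hence, by (33),

$$U(0)\ge-I(r)-2\eta+t\kappa(m_0\ell+4\kappa)-o(1).\tag{39}$$

### The number of zeros

Inserting a) and b) in (38), and using $\kappa|m_0\ell+\kappa|\le1$, we find

$$U(0)\le t\kappa(m_0\ell+\kappa)+(4K+3)\varpi_0\,t+o(1).$$

The random number $\ell$ cancels when this is compared with (39). By (36) and the choice of $\eta$, w.h.p.,

$$I(r)\ge3\kappa^2t-\kappa^2t-\tfrac12\kappa^2t-o(1)\ge c_*r^2,\qquad c_*=c\,\kappa^2\vartheta^2 .\tag{40}$$

The constant $c_*<1$ does not depend on $r$. From (33), (34) and (40),

$$\frac{n(x,r)}N\,\log\frac1{\sqrt{c_*}}\ \ge\ I(r)-I(\sqrt{c_*}\,r)\ \ge\ \tfrac34c_*r^2-o(1).$$

The lower bound in (10) follows with $c_0=c_*/\log(1/c_*)$, and the theorem is proved.

## 6. CONCLUSIONS

We have shown that broken replica symmetry at a non-zero real field forces a two-dimensional cloud of zeros around that field. The number of zeros in a small disc is comparable to $N$ times its area, so the density does not fade as the real axis is approached. This carries the picture obtained for REM in [3] over to the SK model below the de Almeida–Thouless line, and to all even mixtures with a two-spin term, however weak.

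In REM the cloud comes from independent fluctuations of the sectors of fixed magnetization. Here the sectors are correlated, and the row sums of the couplings take over that role. They make a change of the uniform field act partly as random noise (section 3), and they limit cancellations at complex field (section 4).

The theorem gives the order of the density but not its value. We have not proved the converse, that the planar density vanishes on the real axis in the replica symmetric phase. The point $x=0$ and the pure $p$-spin models with $p>2$ also lie outside the present argument.

## APPENDIX

**Proof of (9).** We use the fact that $\Phi''$ decreases on $y\ge0$. This is known (see [23] for SK), and we include the short argument. Differentiating (3) three times, $V=\Phi'''$ satisfies

$$\partial_qV+\tfrac12\xi''\big(V''+2\alpha\Phi'V'+6\alpha\Phi''V\big)=0 .\tag{A1}$$

The solution and the coefficients are bounded, $V(q,0)=0$, and $V(1,y)\le0$ for $y\ge0$. The maximum principle on the half-line gives $V\le0$ there when $\mu$ has finite support. The general case follows by continuity.

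Hence

$$m_0=\int_0^x\Phi_x''(0,y)\,dy\ge x\,\Phi_x''(0,x).$$

Equality would make $\Phi_x''(0,\cdot)$ constant on $[0,x]$. By (8) this function is a Gaussian convolution, so it is real analytic and would be a positive constant everywhere. That contradicts $|\Phi'|\le1$, so the inequality is strict.

By continuity there is $c_1>0$ such that $\Phi_h''(0,y)\le\chi:=(1-c_1)m_0/x$ for all $h,y$ near $x$. Using $\mu_{h_1}$ as a trial measure at $h_2$ gives

$$F(h_2)\le F(h_1)+F'(h_1)(h_2-h_1)+\tfrac12\chi(h_2-h_1)^2 .\tag{A2}$$

Adding (A2) for $(h_1,h_2)=(x,h)$ and $(h,x)$ proves (9).

**Proof of (15).** We adapt Guerra's interpolation [14] in its form with Ruelle cascades [24, Chapters 2 and 3]. Fix the slice $m$ and the numbers $\varphi_i$. Let $\mu$ have finite support in $[q(1),1]$, with an atom at 1. Let $\pi_k$ be the weights of the associated cascade and $Q_{kk'}$ its overlaps, so that $Q_{kk}=1$.

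Take independent centered Gaussian processes $G_1,\dots,G_N$ and $G$ on the cascade, with

$$\mathbb E\,G_i(k)G_i(k')=\xi'(Q_{kk'})-b^2m^2\,\mathbf 1_{i\in S},$$

$$\mathbb E\,G(k)G(k')=Q_{kk'}\xi'(Q_{kk'})-\xi(Q_{kk'}).$$

These exist because $Q_{kk'}\ge q(1)$. On the slice, compare the processes $\tilde H(\sigma)+\sqrt N\,G(k)$ and $\sum_iG_i(k)\sigma_i$. By (14) the terms in $b^2$ cancel, and the difference of their covariances is

$$N\big[\xi(R)-\xi(Q_{kk'})-(R-Q_{kk'})\xi'(Q_{kk'})\big].$$

This is non-negative because $\xi$ is convex, and it vanishes on the diagonal. Gaussian interpolation therefore bounds the mean free energy of the first process, with weights $\pi_k$ and the external fields added, by that of the second.

In the second free energy, insert the factor $e^{\lambda|B|(m_B-m)}$ and drop the constraint. The cascade averages then factorize over the sites. A site in $B$ gives $\Phi(0,h+\lambda)-\lambda m$. A site in $S$ lacks the variance $b^2m^2$ at the root of the cascade, and gives $\Phi(q(m),\varphi_i)$. Thus

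$$\begin{aligned}\mathbb E\log\sum_{m_B=m}e^{\tilde H+h\sum_B\sigma_j+\sum_S\varphi_i\sigma_i}\le{}&\sum_{i\in S}\Phi(q(m),\varphi_i)+|B|\big[\Phi(0,h+\lambda)-\lambda m\big]\\&-\frac N2\int_0^1q\,\xi''\alpha\,dq .\end{aligned}\tag{A3}$$

By continuity, (A3) holds for $\mu=\mu_h$. Choose $\lambda=m-F'(h)$. Since $\Phi''\le1$, the square bracket is at most $\Phi_h(0,h)-\lambda^2/2$.

Now put $\varphi_i=\varphi(m,w_i)$. Given the $w_i$, Gaussian concentration in $\tilde H$ and a union bound remove the expectation on the left of (A3), for all slices at once and with error $o(N)$. The first sum on the right obeys the law of large numbers uniformly in $m\in[-1,1]$, because its terms are continuous in $m$ and have an integrable envelope. Dividing by $N$ and using (4) gives (15).
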